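\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[top=2.5cm,bottom=2.5cm,right=3cm,left=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sLm}{\mathscr{L}_{-}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bN}{\mathbf{N}}

\DeclareMathOperator{\rG}{G}
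\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title[$p$-adic $L$-functions at irregular weight one CM points]{Perrin-Riou $p$-adic $L$-functions\\ at irregular weight one CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a weight one cuspform with complex multiplication by $K$, whose Frobenius at $p$ is scalar. The Hida families through $f$ which do not have complex multiplication by $K$ single out regular submodules for the adjoint of $f$, defined by ratios of $p$-adic regulators. Dimitrov and Maksoud proposed that the corresponding Perrin-Riou $p$-adic $L$-function should come from Hida's Rankin--Selberg function. We prove this under their non-degeneracy hypothesis. Hida's function has a pole in weight one. We compute its residue as a function of the cyclotomic variable and show that, up to an elementary factor, it interpolates $p$-adic Stark regulators and satisfies Benois' Trivial Zero Conjecture. The same is proved for the convolution of $f$ with any cuspidal weight one theta series of $K$ of level prime to $p$.
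\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p\geqslant 5$ and a $p$-adic Artin representation $W$ of $\rG_\Q$ which is unramified at $p$ and has no invariants. A $p$-refinement of $W$ is a Frobenius-stable subspace $W^+$ whose dimension is that of the subspace fixed by a complex conjugation. To a regular $p$-refinement Perrin-Riou \cite{PR} conjecturally attaches a $p$-adic $L$-function. Its value at a ramified cyclotomic character $\chi$ should be obtained from the leading term at $0$ of an Artin $L$-function, by replacing the complex regulator with a $p$-adic regulator depending on $W^+$. At the trivial character the function may have a trivial zero, and Benois \cite{benois} predicts its leading coefficient in terms of an $\sL$-invariant.

Dimitrov and Maksoud \cite{DM} computed these $\sL$-invariants. Their main example is the adjoint of a weight one cuspform $f=\theta_\psi$ with complex multiplication (CM) by an imaginary quadratic field $K$, when the Frobenius at $p$ is scalar. Put $\varphi=\psi/\bar\psi$ and assume, as they do, that the anti-cyclotomic $\sL$-invariants (see \S\ref{sec:katz}) satisfy
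\begin{equation}\label{generic}
\sLm(\varphi)\cdot\sLm(\bar\varphi)\cdot\bigl(\sLm(\varphi)+\sLm(\bar\varphi)\bigr)\ne0 .
\end{equation}
By Betina--Dimitrov \cite{BD}, four Hida families then pass through $f$. Two of them, $\Theta$ and $\bar\Theta$, have CM by $K$, and the other two, $\sF$ and $\sF\otimes\varepsilon_K$, do not. The family $\sF$ determines a refinement $W^+_\sF$ of $\ad^0\varrho_f$, which in general is not expected to be defined over $\Qb$. The last subsection of \cite{DM} suggests that Perrin-Riou's function for $W^+_\sF$ should be related to the weight one specialization of Hida's Rankin--Selberg function of $\sF$ and its dual, divided by the $p$-adic zeta function. There is no critical value in weight one, so the interpolation property of Hida's function says nothing directly about this specialization.

We establish this relation. The function has a simple pole in weight one, and we prove (Theorem~\ref{thm:adjoint}) the identity of Iwasawa functions
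\begin{equation}\label{eq:intro}
\begin{split}
&\Res_{k=1}\frac{L_p(\sF^*_k,\sF_k,k-1+s)}{\zeta_p(1-s)}\\
&\qquad=E_0(s)\,L_p(\varepsilon_K\omega_p,s)\left(\frac{L_p(\varphi,s)}{\sLm(\varphi)L_p^*(\varphi)}+\frac{L_p(\bar\varphi,s)}{\sLm(\bar\varphi)L_p^*(\bar\varphi)}\right).
\end{split}
\end{equation}
Here $L_p(\varphi,s)$ is the cyclotomic Katz function, $L_p^*(\varphi)$ is its improved value at $0$, and $E_0(s)$ is an elementary factor accounting for the bad primes. The two coefficients in the bracket arise from Petersson norms, and their ratio is exactly the slope of the line $W^+_\sF$. It follows that the residue satisfies Perrin-Riou's interpolation formula for $W^+_\sF$ at every non-trivial character of finite order of the cyclotomic $\Z_p$-extension, and Benois' Trivial Zero Conjecture with the $\sL$-invariant of \cite{DM}. Once $E_0(s)$ is removed, the residue vanishes at no more than two of these non-trivial characters.

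Formula \eqref{eq:intro} is a special case of Theorem~\ref{thm:main}, which treats the convolution of $\sF$ with any cuspidal weight one theta series $h$ of $K$ of level prime to $p$. The Artin motive $\varrho_f\otimes\varrho_h^*$ is then a sum of two motives of dimension $2$, but the refinement given by $\sF$ is not a sum of refinements. Accordingly the residue is a sum of two products of Katz functions, and it interpolates regulators of size $2$.

The proof is short. The four Rankin--Selberg functions are the coefficients of a single $\Lambda$-adic cuspform along the four families. That form has no pole, so the four residues add up to zero. Twisting by $\varepsilon_K$ shows that the residues for $\sF$ and $\sF\otimes\varepsilon_K$ agree. They are therefore determined by the residues for $\Theta$ and $\bar\Theta$, which can be computed.

The factorization of Hida's function along a CM family goes back to Hida--Tilouine \cite{HT}. It was used at $p$-regular weight one points by Darmon--Lauder--Rotger \cite{DLR} and Rivero--Rotger \cite[\S6]{RR}; these are the closest earlier results, and in them the CM family is the only one through $f$. We rely on the derivative formula for Katz functions of Chida--Hsieh \cite{CH} (see also \cite{BS}), whose proof already exploits the decomposition of a $\Lambda$-adic form into CM and non-CM parts. The link between Katz functions and the conjectures for Artin motives is studied by Maksoud \cite{maksoud}. Section~\ref{sec:refinements} extends it by linearity to all refinements.

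Our results have two limitations. First, they concern forms with CM only. For exotic forms no family through $f$ is explicit, and we do not prove the interpolation formula. Second, we prove no new unconditional non-vanishing of $\sL$-invariants. Hypothesis \eqref{generic} holds when $\varphi$ is quadratic, can be certified in a given example by a finite computation, and follows in general from the Weak $p$-adic Schanuel Conjecture. According to \cite{VP}, a proof of the $p$-adic Schanuel Conjecture was announced in December 2026. We have not seen it and do not rely on it. The conjecture appears below only as the hypothesis of Proposition~\ref{prop:schanuel}.

\section{$p$-adic $L$-functions for arbitrary refinements}\label{sec:refinements}

Fix embeddings of $\Qb$ into $\C$ and $\Qb_p$, and let $\tau$ be the resulting complex conjugation. Frobenius elements are arithmetic, and $\log_p(p)=0$. Let $\Gamma=1+p\Z_p$. An \emph{Iwasawa function} is a bounded analytic function on the disc of characters of $\Gamma$. We write $F(\chi)$ for its value at a character $\chi$ of finite order, and $F(s)$ for its value at $\langle\,\cdot\,\rangle^s$. It is determined by its values at infinitely many $s\in\Z_p$. Characters of $\Gamma$ are viewed as Galois characters through the cyclotomic character.

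\subsection{Regulators and $\sL$-invariants}

\subsubsection{Regulators}
Let $U$, resp. $U^{(p)}$, be the group of all algebraic units, resp. $p$-units, tensored with $\Qb_p$. The maps $\log_p$ and $\ord_p$ and the Galois action are extended linearly. Let $W$ be an Artin representation without invariants and put $d^+=\dim W^{\tau=1}$. A vector $w\in W$ defines two linear forms on $\Hom_{\rG_\Q}(W,U^{(p)})$:
\[\log(w):\kappa\mapsto\log_p\kappa(w),\qquad \ord(w):\kappa\mapsto\ord_p\kappa(w).\]
A basis $\kappa_1,\dots,\kappa_{d^+}$ of $\Hom_{\rG_\Q}(W,U)$ defines a linear form on $\bigwedge^{d^+}W$ by
\[\Reg_p(W,v_1\wedge\dots\wedge v_{d^+})=\det\bigl(\log_p\kappa_j(v_i)\bigr).\]

Suppose that $W$ is unramified at $p$. For a Frobenius module $X$, write $X=X_1\oplus X_{-1}$, where $X_1$ is the fixed part and $X_{-1}$ is the sum of the other eigenspaces. Let $W^+$ be a $p$-refinement and $\bw$ a basis of $\bigwedge^{d^+}W^+$. Put $W^-=W/W^+$ and $e=\dim W^-_1$. The refinement is regular if and only if $\Reg_p(W,\bw)\ne0$ \cite[Prop.~2.9]{DM}.

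\subsubsection{The formula of Dimitrov and Maksoud}
For regular $W^+$, we denote by $\sL(W,W^+)$ Benois' $\sL$-invariant of $W^*(1)$ and of the regular submodule $\Hom(W^-,\Qb_p)$. It is computed in \cite[Thm.~2.15]{DM} as follows. Put $r=\dim W_1$. Choose a basis $(w_i^+)$ of $W^+$ whose first $r-e$ vectors span $W_1^+$, and a basis
\begin{equation}\label{eq:basis}
(w_1,\dots,w_r)=(w^-_1,\dots,w^-_e,w^+_1,\dots,w^+_{r-e})
\end{equation}
of $W_1$. Complete $(\kappa_j)$ to a basis of $\Hom_{\rG_\Q}(W,U^{(p)})$ by elements $\kappa'_1,\dots,\kappa'_r$ with $\ord_p\kappa'_j(w_i)=\delta_{ij}$. Then
\begin{equation}\label{eq:DM}
\sL(W,W^+)\cdot\det A^+=(-1)^e\det\begin{pmatrix}A^+&B^+\\A^-&B^-\end{pmatrix},
\end{equation}
where $A^\pm=(\log_p\kappa_j(w_i^\pm))_{j\leqslant d^+}$ and $B^\pm=(\log_p\kappa'_j(w_i^\pm))_{j\leqslant e}$.

\subsubsection{Linearity}
Let $\mu$ be the linear map on $W$ equal to $\ord$ on $W_1$ and to $\log$ on $W_{-1}$. Given any basis $(w_i)$ of $W_1$ and elements $\kappa_j'$ dual to it as above, put
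\[\Delta(v_1\wedge\dots\wedge v_{d^+})=\det\bigl(\mu(v_1),\dots,\mu(v_{d^+}),-\log(w_1),\dots,-\log(w_r)\bigr).\]
The rows of this determinant are the listed forms, evaluated on $(\kappa_1,\dots,\kappa_{d^+},\kappa'_1,\dots,\kappa'_r)$. A change of the $w_i$ acts by inverse determinants on the last rows and on the last columns. Hence $\Delta$ is a linear form on $\bigwedge^{d^+}W$ which depends only on $\kappa_1,\dots,\kappa_{d^+}$.

\begin{lemma}\label{lem:linear}
If $W^+$ is regular, then $\Delta(\bw)=\sL(W,W^+)\cdot\Reg_p(W,\bw)$.
\end{lemma}

\begin{proof}
Use the basis \eqref{eq:basis} and take $v_i=w_i^+$. For each $i\leqslant r-e$, replace the pair of rows $(\ord(w_i^+),-\log(w_i^+))$ by $(\log(w_i^+),\ord(w_i^+))$. This preserves the determinant. The last $r-e$ rows are now $(0\ \ 0\ \ 1_{r-e})$, and the complementary minor is the right side of \eqref{eq:DM}.
\end{proof}

\subsection{Katz $p$-adic $L$-functions}\label{sec:katz}

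Let $K$ be an imaginary quadratic field of discriminant $-d_K$ and character $\varepsilon_K$, in which $p=\gp\bar\gp$ splits. The prime $\gp$ is the one induced by the embedding into $\Qb_p$. For a character $\eta$ of $\rG_K$, put $\bar\eta=\eta(\tau\cdot\tau)$. Let $\bN$ be the norm character.

\subsubsection{Units}
If $\eta\ne1$ has finite order, the $\eta$-eigenspace of $U$ is a line. We choose a $\Qb$-rational basis $u_\eta$ of it, and use $\tau u_\eta$ for $\bar\eta$. By the Baker--Brumer theorem, $\log_p$ is injective on the $\Qb$-span of the units. Following \cite[\S3.2.3, \S3.4.2]{DM}, put
\[\sS_\eta=-\frac{\log_pu_\eta}{\log_p\tau u_\eta},\qquad \sL_\gp=-\frac{\log_pu_\gp}{\ord_pu_\gp},\]
where $u_\gp$ generates a positive power of $\gp$. If $\eta$ is unramified at $p$ and $\eta(\bar\gp)=1$, choose a $\Qb$-rational $\bar\gp$-unit $v_\eta$ in the $\eta$-eigenspace which is not a unit, and put
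\begin{equation}\label{eq:L-eta}
\sL(\eta)=-\frac{\log_p\tau v_\eta+\sS_\eta^{-1}\log_pv_\eta}{\ord_p\tau v_\eta},\qquad \sLm(\eta)=\sL(\eta)-2\sL_\gp .
\end{equation}

\subsubsection{Interpolation}
A Hecke character $\vartheta$ has type $(a,b)$ if $\vartheta((x))=x^a\bar x^b$ whenever $x\equiv1$ modulo the conductor. For $a\in\Z_p$ small enough, define
\[\lambda^a(\mathfrak a)=\exp_p\bigl(a\,h_K^{-1}\log_px\bigr),\qquad (x)=\mathfrak a^{h_K},\]
where $h_K$ is the class number. This is a $p$-adic character of $\rG_K$ unramified outside $\gp$, and $\lambda^a\bar\lambda^a=\langle\bN\rangle^a$. If $a$ is moreover an integer divisible by $p-1$, then $\lambda^a$ comes from an unramified Hecke character of type $(a,0)$.

We write $\cK(\vartheta)$ for the Katz $p$-adic $L$-function, the tame modulus being always the prime-to-$p$ conductor of $\vartheta$. There are periods $\Omega,\Omega_p$ such that, for $\vartheta$ of conductor prime to $p$ and of type $(a,b)$ with $a\geqslant1$ and $b\leqslant0$,
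\begin{equation}\label{eq:katz}
\frac{\cK(\vartheta)}{\Omega_p^{a-b}}=(a-1)!\Bigl(\frac{\sqrt{d_K}}{2\pi}\Bigr)^{b}\Bigl(1-\frac{\vartheta(\gp)}p\Bigr)\bigl(1-\vartheta(\bar\gp)^{-1}\bigr)\frac{L(\vartheta^{-1},0)}{\Omega^{a-b}} .
\end{equation}
See \cite[II.4.14, II.6.7]{dS} and \cite[\S3.1]{BDP}. For $\eta$ of finite order and unramified at $p$, the cyclotomic restriction $L_p(\eta,s)=\cK(\eta\langle\bN\rangle^s)$ is an Iwasawa function.

\subsubsection{Special values}\label{sec:facts}
We use the following known results. In the first three, $\eta\ne1$ has finite order and is unramified at $p$. For a character $\chi$ of $\Gamma$ of finite order, put
\[c(\eta\chi)=\frac{L'((\eta\chi)^{-1},0)}{\log|u_{\eta\chi}|^2}.\]
By Kronecker's limit formula this is a non-zero algebraic number. It is unchanged when $(\eta,u_{\eta\chi})$ is replaced by $(\bar\eta,\tau u_{\eta\chi})$.

\begin{enumerate}[(K1)]
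\item (Katz; see \cite[II.5.2]{dS}.) If $\chi$ has conductor $p^n>1$, then
\[L_p(\eta,\chi)=\eta(\gp)^n\,G(\chi)\,c(\eta\chi)\log_pu_{\eta\chi},\]
where $G(\chi)\in\Qb^\times$ is a normalized Gauss sum of $\chi$.

\item (See \cite[II.4.12, II.5.2]{dS}.) One has $\cK(\eta\lambda^a)=\bigl(1-\eta\lambda^a(\bar\gp)^{-1}\bigr)\cK^*(\eta\lambda^a)$, where $\cK^*(\eta\lambda^a)$ is analytic in $a$. Its value at $a=0$ is
\[L_p^*(\eta)=\Bigl(1-\frac{\eta(\gp)}p\Bigr)c(\eta)\log_pu_\eta\ne0 .\]

\item (Chida--Hsieh \cite{CH}.) If $\eta(\bar\gp)=1$, then $L_p'(\eta,0)=\sL(\eta)L_p^*(\eta)$.

\item The Kubota--Leopoldt function satisfies $L_p(\varepsilon_K\omega_p,\chi)=L(\varepsilon_K\chi^{-1},0)$ for $\chi\ne1$, where $\omega_p$ is the Teichm\"uller character. It vanishes at $s=0$, with derivative $2\sL_\gp L(\varepsilon_K,0)$ by Ferrero--Greenberg \cite{FG}.

\item (Gross \cite{gross}.) One has $L_p(\mathbf 1,s)=a\langle b\rangle^s\zeta_p(1-s)L_p(\varepsilon_K\omega_p,s)$, for constants $a\in\Qb^\times$ and $b\in\Z_p^\times$ which reflect the normalization of $\cK$.
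\end{enumerate}

\subsection{Motives induced from $K$}\label{sec:induced}

Let $\eta_1,\dots,\eta_m$ be non-trivial characters of $\rG_K$ of finite order, unramified at $p$. Let $\delta\in\{0,1\}$ and
\[W=\bigoplus_{i=1}^m\Ind_K^\Q\eta_i\ \oplus\ \varepsilon_K^{\oplus\delta},\qquad\text{so that } d^+=m .\]
Choose an $\eta_i$-eigenvector $x_i$ in the $i$-th summand such that $x_i$ and $\bar x_i=\tau x_i$ form a basis of it. For each $\chi$, we compute regulators of $W\otimes\chi$ in the basis $(\kappa_i)$, where $\kappa_i$ sends $x_i$ to $u_{\eta_i\chi}$, sends $\bar x_i$ to $\tau u_{\eta_i\chi}$, and kills the other summands. The algebraic number
\[c(W\otimes\chi)=L(\varepsilon_K\chi^{-1},0)^\delta\prod_ic(\eta_i\chi)\]
is the leading term of $L((W\otimes\chi)^*,s)$ at $s=0$, divided by the complex regulator in this basis.

For $I\subseteq\{1,\dots,m\}$, put $(\eta_{i,I},x_{i,I})=(\bar\eta_i,\bar x_i)$ if $i\in I$, and $(\eta_{i,I},x_{i,I})=(\eta_i,x_i)$ otherwise. Let $x_I=x_{1,I}\wedge\dots\wedge x_{m,I}$. For $\bw\in\bigwedge^mW$, let $\bw_I$ be the coefficient of $x_I$ when $\bw$ is written in the monomial basis.

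\begin{definition}\label{def:Lp}
If $\bw$ is a basis of $\bigwedge^mW^+$ for a $p$-refinement $W^+$, put
\[L_p(W,\bw,s)=L_p(\varepsilon_K\omega_p,s)^\delta\sum_I\bw_I\prod_{i=1}^mL_p(\eta_{i,I},s).\]
\end{definition}

\begin{proposition}\label{prop:PR}
Let $\beta=\det(\Frob_p\,|\,W^+)$.
\begin{enumerate}[(i)]
\item If $\chi$ has conductor $p^n>1$, then
\[L_p(W,\bw,\chi)=\beta^n\,G(\chi)^{d^+}\,c(W\otimes\chi)\,\Reg_p(W\otimes\chi,\bw).\]
\item If $W^+$ is regular, then
\[L_p(W,\bw,s)=\sL(W,W^+)\,\cE\,c(W)\,\Reg_p(W,\bw)\,s^e+O(s^{e+1}),\]
where $\cE=\det(1-p^{-1}\Frob_p\,|\,W^+)\cdot\det(1-\Frob_p^{-1}\,|\,W^-_{-1})$.
\end{enumerate}
\end{proposition}

These are Perrin-Riou's interpolation formula at ramified characters of finite order, and Benois' Trivial Zero Conjecture. The sign in (ii) depends on the orientation of the variable $s$ when $e$ is odd. Property (i) characterizes the function.

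\begin{proof}
The determinants defining $\Reg_p$ and $\Delta$ decompose into blocks along the summands of $W$. A monomial other than the $x_I$ produces a block which is not square, so both forms vanish on it.

The space $W^+$ is the sum of its intersections with the Frobenius eigenspaces. Hence, if $\bw_I\ne0$, the eigenvalues on $W^+$ are the numbers $\eta_{i,I}(\gp)$. Those on $W^-$ are then the numbers $\eta_{i,I}(\bar\gp)$, together with $1$ if $\delta=1$. In particular $\prod_i\eta_{i,I}(\gp)=\beta$, and (i) follows term by term from (K1) and (K4).

For (ii), put
\[\sL_I=(2\sL_\gp)^\delta\prod_{i\,:\,\eta_{i,I}(\bar\gp)=1}\sL(\eta_{i,I}).\]
If $\bw_I\ne0$ this product has $e$ factors. By (K2), (K3) and (K4), the term of index $I$ in Definition~\ref{def:Lp} equals
\[\bw_I\,\sL_I\,\cE\,c(W)\Reg_p(W,x_I)\,s^e+O(s^{e+1}).\]
Now apply \eqref{eq:DM} to a single summand. For $\Ind_K^\Q\eta$ refined by its $\eta$-line, it gives the $\sL$-invariant \eqref{eq:L-eta} if $\eta(\bar\gp)=1$, and $1$ otherwise. For $\varepsilon_K$ it gives $2\sL_\gp$. Lemma~\ref{lem:linear}, applied to each block, yields $\Delta(x_I)=\sL_I\Reg_p(W,x_I)$. By linearity,
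\begin{equation}\label{eq:Delta}
\Delta(\bw)=\sum_I\bw_I\,\sL_I\Reg_p(W,x_I).
\end{equation}
We conclude by applying Lemma~\ref{lem:linear} to $W^+$.
\end{proof}

\section{Residues of Rankin--Selberg $p$-adic $L$-functions}

\subsection{The four families}\label{sec:families}

Let $f=\theta_\psi$ be a cuspidal newform of weight one, of level $N$ prime to $p$ and nebentypus $\varepsilon_f$, with $\varrho_f=\Ind_K^\Q\psi$ and $\psi(\gp)=\psi(\bar\gp)$. Let $e_1$ be a $\psi$-eigenvector of $\varrho_f$ and put $e_2=\tau e_1$. The character $\varphi=\psi/\bar\psi$ is non-trivial, and $\varphi(\gp)=\varphi(\bar\gp)=1$. We assume \eqref{generic} from now on.

Let $\cT$ be the completed local ring of the cuspidal eigencurve of tame level $N$ at the unique $p$-stabilization of $f$. We denote the weight by $k$.

\begin{theorem}[Betina--Dimitrov \cite{BD}; see also {\cite[\S3.4.3]{DM}}]\label{thm:BD}
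The $\Qb_p[[k-1]]$-algebra $\cT$ is the fibre product over $\Qb_p$ of four copies of $\Qb_p[[k-1]]$. The four branches are
\[\Theta_k=\theta_{\psi\lambda^{k-1}},\qquad\bar\Theta_k=\theta_{\bar\psi\lambda^{k-1}},\qquad\sF,\qquad\sF'=\sF\otimes\varepsilon_K .\]
Their ordinary lines specialize to the lines spanned by $e_1$, $e_2$, $e_1+te_2$ and $e_1-te_2$, where
\[t^2=\sS_\varphi\,\sLm(\varphi)/\sLm(\bar\varphi).\]
\end{theorem}

The number $t$ is denoted by $\xi^{-1}$ in \cite{DM}. By (K2) we have $L_p^*(\varphi)/L_p^*(\bar\varphi)=-\sS_\varphi$, so that
\begin{equation}\label{eq:slope}
-t^2=\frac{\sLm(\varphi)L_p^*(\varphi)}{\sLm(\bar\varphi)L_p^*(\bar\varphi)} .
\end{equation}

Each of the four families $\sG$ is new of tame level $N$ and has tame character $\varepsilon_f$. Its dual $\sG^*$ is the new family attached to $\sG\otimes\varepsilon_f^{-1}$, and it passes through the conjugate form $f^*$. We call an integer $k\geqslant3$ \emph{admissible} if $k\equiv1\pmod{2(p-1)}$ and $k$ lies in a fixed small $p$-adic disc around $1$ on which all these families are defined. For admissible $k$, the form $\sG_k$ is the ordinary stabilization of a newform $g$ of weight $k$, level $N$ and nebentypus $\varepsilon_f$, and $\sG_k^*$ is that of its conjugate $g^*$.

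\subsection{Hida's $p$-adic $L$-function}

Let $h$ be a cuspidal newform of weight one and level $N_h$ prime to $p$, and let $M$ be the least common multiple of $N$ and $N_h$.

\subsubsection{Construction}\label{sec:construction}
We recall Hida's construction \cite{hida}, in the normalization of \cite[\S2.2]{loeffler}. Multiply a $p$-stabilization of $h$ by the family of $p$-adic Eisenstein series
\[\sum_{p\nmid n}\ \sum_{dd'=n}\langle d\rangle^{s}d^{-1}\,\langle d'\rangle^{k-1-s}\bigl(e^{2\pi id/M}+e^{-2\pi id/M}\bigr)q^n .\]
Then take the trace to tame level $N$, apply the ordinary projector, and multiply by $\langle M\rangle^{k-1-2s}$. The result is an ordinary $\Lambda$-adic cuspform $\Xi(k,s)$ of weight $k$, whose coefficients are Iwasawa functions of both variables. By definition, $L_p(\sG^*_k,h,s)$ is the coefficient of the normalized eigenform $\sG$ in the spectral decomposition of $\Xi$. If $h$ is replaced by a Hida family, the same construction gives a function of three variables.

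By Theorem~\ref{thm:BD}, the product of $k-1$ and the idempotent of $\sG$ lies in $\cT$. Therefore $(k-1)L_p(\sG_k^*,h,s)$ is analytic near $k=1$, and
\[r_\sG(h,s)=\Res_{k=1}L_p(\sG_k^*,h,s)\]
is an Iwasawa function. The same bound on the pole holds in three variables.

\subsubsection{Interpolation}
Let $j$ be a positive multiple of $p-1$, and let $k>j$ be admissible. Let $\alpha_1,\beta_1$, resp. $\alpha_2,\beta_2$, be the roots of the Hecke polynomial at $p$ of $g^*$, resp. $h$, with $\alpha_1$ a unit. By \cite[Prop.~2.10]{loeffler},
\begin{equation}\label{eq:hida}
L_p(\sG_k^*,h,j)=\cE_p\cdot\frac{(j-1)!^2\;i^{k-1}}{(2\pi)^{2j}\,2^{k-1}}\cdot\frac{L^{\mathrm{imp}}(g^*,h,j)}{\langle g,g\rangle},
\end{equation}
where
\[\cE_p=\frac{\bigl(1-\frac{p^{j-1}}{\alpha_1\alpha_2}\bigr)\bigl(1-\frac{p^{j-1}}{\alpha_1\beta_2}\bigr)\bigl(1-\frac{\beta_1\alpha_2}{p^j}\bigr)\bigl(1-\frac{\beta_1\beta_2}{p^j}\bigr)}{\bigl(1-\frac{\beta_1}{p\alpha_1}\bigr)\bigl(1-\frac{\beta_1}{\alpha_1}\bigr)} .\]
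We use a superscript $(M)$ to indicate that the Euler factors at primes dividing $M$ are removed. The imprimitive $L$-function is then
\[L^{\mathrm{imp}}(g^*,h,j)=Z_\sG(k,j)\,L^{(M)}(g^*\otimes h,j),\qquad Z_\sG(k,j)=\prod_{\ell\mid M}\sum_{n\geqslant0}\frac{a_{\ell^n}(g^*)a_{\ell^n}(h)}{\ell^{nj}},\]
each sum being understood as a rational function of $\ell^{-j}$.

At a prime $\ell\mid M$, one of the two forms has an Euler factor of degree at most one. Hence $Z_\sG(k,j)^{-1}$ is a polynomial in the $a_\ell(g^*)$ and the $\ell^{k-1}$, and it extends analytically in $k$. Its value at $k=1$ is the corresponding factor for $(f^*,h)$. This value is independent of $\sG$. It is non-zero because $j>0$ and the non-zero local parameters of $f^*$ and $h$ are roots of unity.

Define polynomials $P_\ell$ by
\[L^{\mathrm{imp}}(f^*,h,s)=L(\varrho_f^*\otimes\varrho_h,s)\prod_{\ell\mid M}P_\ell(\ell^{-s}),\]
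and let $P(s)=\prod_{\ell\mid M}P_\ell(\langle\ell\rangle^{-s})$, a non-zero Iwasawa function.

\subsubsection{Petersson norms}

\begin{lemma}\label{lem:petersson}
There is a constant $c_N\in\Q^\times$, depending only on $N$ and $\varepsilon_f$, such that every newform $g$ of level $N$, nebentypus $\varepsilon_f$ and weight $k\geqslant2$ satisfies
\[\langle g,g\rangle=c_N\frac{(k-1)!}{\pi(4\pi)^k}\,L^{(N)}(\ad^0g,1).\]
\end{lemma}

\begin{proof}
By the Rankin--Selberg method \cite[\S2]{shimura}, the residue of $\sum|a_n(g)|^2n^{-s}$ at $s=k$ is $\frac{(4\pi)^k}{\pi(k-1)!}\langle g,g\rangle$, up to a rational factor depending only on $N$. By the Euler product, this residue equals
\[\frac{L^{(N)}(\ad^0g,1)}{\zeta^{(N)}(2)}\prod_{\ell\mid N}\frac{1-\ell^{-1}}{1-|a_\ell(g)|^2\ell^{-k}} .\]
Finally $|a_\ell(g)|^2\ell^{-k}$ is $\ell^{-1}$, $\ell^{-2}$ or $0$. Which case occurs depends only on the exponents of $\ell$ in $N$ and in the conductor of $\varepsilon_f$ \cite[Thm.~4.6.17]{miyake}.
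\end{proof}

\subsection{Two relations between the residues}

\begin{proposition}\label{prop:relations}
\begin{enumerate}[(i)]
\item One has $r_\Theta(h,s)+r_{\bar\Theta}(h,s)+r_\sF(h,s)+r_{\sF'}(h,s)=0$.
\item If $h$ is a theta series of $K$, then $r_\sF(h,s)=r_{\sF'}(h,s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $s\in\Z_p$. After extension of scalars to $\Qb_p[[k-1]]$, Hida's cuspidal Hecke algebra is a product of local rings, one of which is $\cT$. The module of ordinary $\Lambda$-adic cuspforms splits accordingly. Let $\Xi_\cT$ be the component of $\Xi$ in the summand belonging to $\cT$. Its Fourier coefficients lie in $\Qb_p[[k-1]]$.

That summand is dual to $\cT$, so the four families form a basis of it once $k-1$ is inverted. Thus
\[\Xi_\cT=\sum_\sG L_p(\sG_k^*,h,s)\cdot\sG .\]
Taking the first Fourier coefficient shows that $\sum_\sG L_p(\sG_k^*,h,s)$ has no pole at $k=1$.

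(ii) Fix a positive multiple $j$ of $p-1$. For admissible $k>j$, let $g$ and $g'$ be the newforms attached to $\sF_k$ and $\sF'_k$. Since $d_K$ divides $N$ and $\varrho_h\otimes\varepsilon_K\simeq\varrho_h$, we have
\[L^{(M)}(g'^*\otimes h,j)=L^{(M)}(g^*\otimes h,j),\qquad L^{(N)}(\ad^0g',1)=L^{(N)}(\ad^0g,1).\]
Lemma~\ref{lem:petersson} gives $\langle g',g'\rangle=\langle g,g\rangle$. The factors $\cE_p$ agree because $\varepsilon_K(p)=1$. Hence \eqref{eq:hida} yields
\[Z_{\sF'}(k,j)^{-1}L_p(\sF'^*_k,h,j)=Z_\sF(k,j)^{-1}L_p(\sF^*_k,h,j).\]
The admissible weights accumulate at $1$, so this is an identity of meromorphic functions of $k$. The two factors $Z$ take the same non-zero value at $k=1$. The residues therefore agree at $s=j$, and there are infinitely many such $j$.
\end{proof}

\subsection{The CM families}

From now on $h=\theta_\nu$ is a theta series of $K$. Put
\[\eta_1=\psi/\nu,\qquad\eta_2=\psi/\bar\nu,\qquad\text{so that}\quad\varrho_f\otimes\varrho_h^*=\Ind_K^\Q\eta_1\oplus\Ind_K^\Q\eta_2 .\]
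We need the factorization of \cite{HT} with enough precision to compare $\Theta$ with $\bar\Theta$, so we include the computation.

\begin{proposition}\label{prop:CM}
There is a constant $a\in\Qb^\times$ such that, with $E(s)=a\langle d_K\rangle^{-s}P(s)$,
\[r_\Theta(h,s)=-E(s)\frac{L_p(\eta_1,s)L_p(\eta_2,s)}{\sLm(\varphi)L_p^*(\varphi)},\qquad
r_{\bar\Theta}(h,s)=-E(s)\frac{L_p(\bar\eta_1,s)L_p(\bar\eta_2,s)}{\sLm(\bar\varphi)L_p^*(\bar\varphi)} .\]
\end{proposition}

\begin{proof}
Fix a positive multiple $j$ of $p-1$, and let $k>j$ be admissible. The newform attached to $\Theta_k$ is $g=\theta_{\psi\lambda^{k-1}}$. Since $\varepsilon_f$ restricts to $\psi\bar\psi$ on $\rG_K$, we have $g^*=\theta_{\bar\psi^{-1}\lambda^{k-1}}$. Consider the Hecke characters
\[\vartheta_i=\eta_i\bar\lambda^{1-k}\bN^j\quad(i=1,2),\qquad\vartheta_0=\varphi\lambda^{k-1}\bar\lambda^{1-k}.\]
The first two have type $(j,j+1-k)$ and the last has type $(k-1,1-k)$. All three lie in the range of \eqref{eq:katz}.

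\emph{Step 1: the complex $L$-values.} A Hecke character and its conjugate by $\tau$ have the same $L$-function. Hence
\[L^{\mathrm{imp}}(g^*,h,j)=P(k,j)\,L(\vartheta_1^{-1},0)\,L(\vartheta_2^{-1},0),\]
where $P(k,j)$ is a product of local factors at the primes dividing $M$. It is analytic at $k=1$, and $P(1,j)=P(j)$. Likewise
\[L^{(N)}(\ad^0g,1)=B(k)\,L(\varepsilon_K,1)\,L(\vartheta_0^{-1},1),\]
where $B(k)$ is analytic and $B(1)=L^{(N)}(\ad^0\varrho_f,1)/L(\ad^0\varrho_f,1)\in\Qb^\times$.

The root number of $\vartheta_0$ is $1$, as are those of $\ad^0g$ and $\varepsilon_K$. If $c_\varphi^2$ is the norm of the conductor of $\varphi$, the functional equation reads
\[\frac{c_\varphi\sqrt{d_K}}{2\pi}(k-1)\,L(\vartheta_0^{-1},1)=L(\vartheta_0^{-1},0).\]
Since $L(\varepsilon_K,1)\in\pi\Qb^\times$, Lemma~\ref{lem:petersson} gives
\[\langle g,g\rangle=c'B(k)\frac{(k-2)!}{(4\pi)^{k-1}}L(\vartheta_0^{-1},0),\]
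where $c'\in\Qb^\times$ depends only on $N$, $\varepsilon_f$, $K$ and $c_\varphi$. Substituting into \eqref{eq:hida}, we obtain
\begin{equation}\label{eq:step1}
L_p(\Theta_k^*,h,j)=\frac{i^{k-1}P(k,j)}{c'B(k)}(2\pi)^{k-1-2j}\,\frac{(j-1)!^2}{(k-2)!}\,\cE_p\,\frac{L(\vartheta_1^{-1},0)L(\vartheta_2^{-1},0)}{L(\vartheta_0^{-1},0)} .
\end{equation}

\emph{Step 2: comparison with Katz functions.} We have $\alpha_1=\bar\psi^{-1}\lambda^{k-1}(\bar\gp)$ and $\beta_1=\bar\psi^{-1}\lambda^{k-1}(\gp)$. Label the roots for $h$ as $\alpha_2=\nu(\gp)$ and $\beta_2=\nu(\bar\gp)$. Then
\[\frac{\vartheta_1(\gp)}p=\frac{p^{j-1}}{\alpha_1\alpha_2},\quad\vartheta_1(\bar\gp)^{-1}=\frac{\beta_1\beta_2}{p^j},\quad\frac{\vartheta_2(\gp)}p=\frac{p^{j-1}}{\alpha_1\beta_2},\quad\vartheta_2(\bar\gp)^{-1}=\frac{\beta_1\alpha_2}{p^j},\]
and $\vartheta_0(\gp)=\vartheta_0(\bar\gp)^{-1}=\beta_1/\alpha_1$. The periods in \eqref{eq:katz} occur with exponents $k-1$, $k-1$ and $2k-2$, so they cancel in the quotient
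\[\frac{\cK(\vartheta_1)\cK(\vartheta_2)}{\cK(\vartheta_0)}=\Bigl(\frac{\sqrt{d_K}}{2\pi}\Bigr)^{2j+1-k}\frac{(j-1)!^2}{(k-2)!}\,\cE_p\,\frac{L(\vartheta_1^{-1},0)L(\vartheta_2^{-1},0)}{L(\vartheta_0^{-1},0)} .\]
Compare this with \eqref{eq:step1}. Since $i^{k-1}=1$ and $p-1$ divides $(k-1)/2-j$, we get
\begin{equation}\label{eq:step2}
L_p(\Theta_k^*,h,j)=\frac{\langle d_K\rangle^{(k-1)/2-j}P(k,j)}{c'B(k)}\cdot\frac{\cK(\vartheta_1)\cK(\vartheta_2)}{\cK(\vartheta_0)} .
\end{equation}
Both sides are meromorphic in $k$, so \eqref{eq:step2} holds identically near $k=1$. At $k=1$ we have $\cK(\vartheta_i)=L_p(\eta_i,j)$ for $i=1,2$.

\emph{Step 3: the denominator.} Put $\Psi(a,b)=\cK(\varphi\lambda^a\bar\lambda^b)$. We have $\varphi(\bar\gp)=1$ and $\lambda^a(\bar\gp)=\exp_p(a\sL_\gp)$. Hence (K2) and (K3) give
\[\Psi(0,0)=0,\qquad\partial_a\Psi(0,0)=\sL_\gp L_p^*(\varphi),\qquad(\partial_a+\partial_b)\Psi(0,0)=\sL(\varphi)L_p^*(\varphi).\]
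As $\cK(\vartheta_0)=\Psi(k-1,1-k)$ and $\partial_a-\partial_b=2\partial_a-(\partial_a+\partial_b)$, it follows that
\[\cK(\vartheta_0)=-\sLm(\varphi)L_p^*(\varphi)\,(k-1)+O\bigl((k-1)^2\bigr).\]

Taking the residue in \eqref{eq:step2} proves the first formula at $s=j$, with $a=1/(c'B(1))$. It therefore holds for all $s$. Replacing $\psi$ by $\bar\psi$ turns $(\Theta,\varphi,\eta_1,\eta_2)$ into $(\bar\Theta,\bar\varphi,\bar\eta_2,\bar\eta_1)$, and it leaves $c'$, $B(1)$ and $P(s)$ unchanged. This proves the second formula with the same factor $E(s)$.
\end{proof}

\subsection{The main theorem}

Let $e_1'$ be a $\nu^{-1}$-eigenvector of $\varrho_h^*$ and put $e_2'=\tau e_1'$. In $W=\varrho_f\otimes\varrho_h^*$ we use the basis
\[x_1=e_1\otimes e_1',\qquad\bar x_1=e_2\otimes e_2',\qquad x_2=e_1\otimes e_2',\qquad\bar x_2=e_2\otimes e_1' .\]
The family $\sF$ determines the $p$-refinement $W^+_\sF=(e_1+te_2)\otimes\varrho_h^*$, whose determinant is spanned by
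\[\bw_\sF=(x_1+t\bar x_2)\wedge(x_2+t\bar x_1).\]
If $h\ne f$, then $\eta_1$ and $\eta_2$ are non-trivial, and \S\ref{sec:induced} applies to $W$.

\begin{theorem}\label{thm:main}
Let $f=\theta_\psi$ be a cuspidal weight one newform of level prime to $p$, with scalar Frobenius at $p$ and satisfying \eqref{generic}. Let $h=\theta_\nu$ be a cuspidal weight one newform with CM by the same field and of level prime to $p$.
\begin{enumerate}[(i)]
\item With $E(s)$ as in Proposition~\ref{prop:CM},
\[\Res_{k=1}L_p(\sF_k^*,h,s)=\frac{E(s)}2\left(\frac{L_p(\eta_1,s)L_p(\eta_2,s)}{\sLm(\varphi)L_p^*(\varphi)}+\frac{L_p(\bar\eta_1,s)L_p(\bar\eta_2,s)}{\sLm(\bar\varphi)L_p^*(\bar\varphi)}\right).\]
\item If $h\ne f$, then
\[\Res_{k=1}L_p(\sF_k^*,h,s)=\frac{E(s)}{2\,\sLm(\varphi)L_p^*(\varphi)}\,L_p(\varrho_f\otimes\varrho_h^*,\bw_\sF,s).\]
Thus, up to the first factor on the right, the residue satisfies Perrin-Riou's interpolation formula for $W^+_\sF$. If $W^+_\sF$ is regular, it also satisfies the Trivial Zero Conjecture.
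\end{enumerate}
The same statements hold for $\sF'$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:relations} we have $r_\sF=r_{\sF'}=-\frac12(r_\Theta+r_{\bar\Theta})$. So (i) follows from Proposition~\ref{prop:CM}.

The only monomials $x_I$ occurring in $\bw_\sF$ are $x_1\wedge x_2$ and $\bar x_1\wedge\bar x_2$, with coefficients $1$ and $-t^2$. Therefore
\[L_p(W,\bw_\sF,s)=L_p(\eta_1,s)L_p(\eta_2,s)-t^2L_p(\bar\eta_1,s)L_p(\bar\eta_2,s).\]
Now (ii) follows from (i), \eqref{eq:slope} and Proposition~\ref{prop:PR}. Passing to $\sF'$ only replaces $t$ by $-t$.
\end{proof}

\begin{remark}
\begin{enumerate}[(i)]
\item The factor $P(s)$ in $E(s)$ is present because Hida's function interpolates imprimitive $L$-values. It may vanish at $s=0$, and it must be removed before trivial zeros are counted.
\item Proposition~\ref{prop:relations}(i) also holds for irregular forms without CM, whenever the description of $\cT$ by Betina--Maksoud--Pozzi \cite[Thm.~A]{BMP} applies. What is missing for those forms is a substitute for Proposition~\ref{prop:CM}.
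\end{enumerate}
\end{remark}

\section{Examples}

\subsection{Adjoint of a weight one $p$-irregular CM cuspform}

Take $h=f$ and $\nu=\psi$, so that $\eta_1=\mathbf 1$ and $\eta_2=\varphi$. Let
\[W=\ad^0\varrho_f=\Ind_K^\Q\varphi\oplus\varepsilon_K .\]
In the basis $(e_1,e_2)$, the first summand has the basis $x_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\bar x_1=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. The refinement $W^+_\sF$ consists of the nilpotent endomorphisms killing $e_1+te_2$. It is spanned by
\[\bw_\sF=\begin{pmatrix}-t&1\\-t^2&t\end{pmatrix}.\]
Here $e=2$. The refinement is regular by \eqref{generic}, because
\[\Reg_p(W,\bw_\sF)=\log_pu_\varphi-t^2\log_p\tau u_\varphi=\Bigl(1+\frac{\sLm(\varphi)}{\sLm(\bar\varphi)}\Bigr)\log_pu_\varphi .\]

The candidate proposed in \cite[\S3.4.4]{DM} is the quotient
\[L_p(\ad^0\sF_k,s)=\frac{L_p(\sF_k^*,\sF_k,k-1+s)}{\zeta_p(1-s)} .\]
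On our branch the zeta factor is written $\zeta_p(1-s)$ by means of its functional equation. At classical weights, Dasgupta's theorem \cite{dasgupta} identifies this quotient with the adjoint $p$-adic $L$-function of Hida and Schmidt, up to elementary factors. We do not need this identification.

\begin{theorem}\label{thm:adjoint}
Assume \eqref{generic}. The function $L_p(\ad^0\sF_k,s)$ has a pole of order exactly one along $k=1$. There is a factor $E_0(s)=a_0\langle b_0\rangle^sP(s)$, with $a_0\in\Qb^\times$ and $b_0\in\Z_p^\times$, such that \eqref{eq:intro} holds. Moreover the normalized residue
\[\mathcal R(s)=\frac{\sLm(\varphi)L_p^*(\varphi)}{E_0(s)}\,\Res_{k=1}L_p(\ad^0\sF_k,s)\]
is an Iwasawa function with the following properties.
\begin{enumerate}[(i)]
\item For every non-trivial character $\chi$ of $\Gamma$ of finite order,
\[\mathcal R(\chi)=G(\chi)\,c(W\otimes\chi)\,\Reg_p(W\otimes\chi,\bw_\sF).\]
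\item One has
\[\mathcal R(s)=\sL(W,W^+_\sF)\,\bigl(1-p^{-1}\bigr)\,c(W)\,\Reg_p(W,\bw_\sF)\,s^2+O(s^3),\]
where, in agreement with \cite{DM},
\[\sL(W,W^+_\sF)=\frac{2\sL_\gp\bigl(\sLm(\bar\varphi)\sL(\varphi)+\sLm(\varphi)\sL(\bar\varphi)\bigr)}{\sLm(\varphi)+\sLm(\bar\varphi)} .\]
\item At most two of the values in \textup{(i)} are zero, and none is zero if $\varphi$ is quadratic.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S\ref{sec:construction}, the function $(k-1)L_p(\sF_k^*,\sF_l,s)$ is analytic near $k=l=1$. Its restrictions to $l=k$ and to $l=1$ agree at $k=1$, whence
\[\Res_{k=1}L_p(\sF_k^*,\sF_k,k-1+s)=r_\sF(f,s).\]
Theorem~\ref{thm:main}(i) and (K5) now give \eqref{eq:intro}. By \eqref{eq:slope},
\[\mathcal R(s)=L_p(\varepsilon_K\omega_p,s)\bigl(L_p(\varphi,s)-t^2L_p(\bar\varphi,s)\bigr)=L_p(W,\bw_\sF,s).\]
Since the Frobenius acts trivially on $W$, Proposition~\ref{prop:PR} gives (i) and the expansion in (ii). By \eqref{eq:Delta},
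\[\Delta(\bw_\sF)=2\sL_\gp\Bigl(\sL(\varphi)+\frac{\sLm(\varphi)}{\sLm(\bar\varphi)}\sL(\bar\varphi)\Bigr)\log_pu_\varphi .\]
Dividing by the regulator gives the value of the $\sL$-invariant.

For (iii), note that $\mathcal R(\chi)=0$ if and only if
\[\log_pu_{\varphi\chi}=t^2\log_p\tau u_{\varphi\chi}.\]
If $\varphi$ is quadratic, then $\Ind_K^\Q\varphi$ is the sum of an even and an odd character, and only the even one contributes to the units. So $\tau u_{\varphi\chi}=u_{\varphi\chi}$ and $t^2=\sS_\varphi=-1$, and the equality fails.

Otherwise, suppose that it holds for three characters $\chi_1,\chi_2,\chi_3$. The six characters $\varphi\chi_n$ and $\bar\varphi\chi_n$ are distinct, since $\varphi\ne\bar\varphi$ and the $\chi_n$ differ on inertia at $p$. By Baker--Brumer, the entries of the $2\times3$ matrix with columns $(\log_pu_{\varphi\chi_n},\log_p\tau u_{\varphi\chi_n})$ are linearly independent over $\Qb$. They are $\Qb$-linear combinations of logarithms of algebraic numbers. By Roy's strong six exponentials theorem \cite{roy}, such a matrix has rank $2$. But its rows are proportional, a contradiction.

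In particular $\mathcal R\ne0$, so the pole has order exactly one.
\end{proof}

\subsection{Convolutions of two theta series}

Let $h\ne f$ and $W=\varrho_f\otimes\varrho_h^*$. The regulators interpolated in Theorem~\ref{thm:main} are
\[\Reg_p(W\otimes\chi,\bw_\sF)=\det\begin{pmatrix}\log_pu_{\eta_1\chi}&t\log_p\tau u_{\eta_2\chi}\\ t\log_p\tau u_{\eta_1\chi}&\log_pu_{\eta_2\chi}\end{pmatrix}.\]
Thus $W^+_\sF$ is regular if and only if $\sS_{\eta_1}\sS_{\eta_2}\ne t^2$. The integer $e$ is the multiplicity of $\psi(\gp)$ as an eigenvalue of $\varrho_h(\Frob_p)$. If $W^+_\sF$ is regular and $e=2$, then \eqref{eq:Delta} shows that the trivial zero of the residue is governed by
\[\sL(W,W^+_\sF)=\frac{\sS_{\eta_1}\sS_{\eta_2}\,\sL(\eta_1)\sL(\eta_2)-t^2\,\sL(\bar\eta_1)\sL(\bar\eta_2)}{\sS_{\eta_1}\sS_{\eta_2}-t^2}.\]

\subsection{The exact order of vanishing}

The Weak $p$-adic Schanuel Conjecture asserts that $\Q$-linearly independent $p$-adic logarithms of algebraic numbers are algebraically independent. For the adjoint, the non-vanishing of the $\sL$-invariant under this conjecture was anticipated in \cite{DM}.

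\begin{proposition}\label{prop:schanuel}
Assume the Weak $p$-adic Schanuel Conjecture and that $\varphi$ is not quadratic. Let $W$ be $\ad^0\varrho_f$, or $\varrho_f\otimes\varrho_h^*$ with $h\ne f$ as above. Then $W^+_\sF$ is regular. The function $L_p(W,\bw_\sF,s)$ vanishes to order exactly $e$ at $s=0$, and it does not vanish at any non-trivial character of finite order.
\end{proposition}

\begin{proof}
Let $F_0$, resp. $F_1$, be the field generated over $\Qb$ by the logarithms of units, resp. of $p$-units of norm $1$. The elements $v_\varphi$, $\tau v_\varphi$, $v_{\bar\varphi}$, $\tau v_{\bar\varphi}$ and $u_\gp/\tau u_\gp$ are linearly independent modulo units. By \eqref{eq:L-eta} and the conjecture, $\sLm(\varphi)$ and $\sLm(\bar\varphi)$ are algebraically independent over $F_0$. Hence $t^2$ is transcendental over $F_0$. For every $\chi$, including $\chi=1$, the regulator $\Reg_p(W\otimes\chi,\bw_\sF)$ has the form $y-t^2y'$ with $y,y'\in F_0^\times$. It is therefore non-zero.

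It remains to show that $\Delta(\bw_\sF)\ne0$. By the conjecture, there is a $\Qb$-linear derivation $\partial$ of $F_1$ such that $\partial\log_pu=-\ord_pu$ for every $p$-unit $u$ of norm $1$. It kills $F_0$, and \eqref{eq:L-eta} gives
\[\partial\sL(\eta)=\partial(2\sL_\gp)=1 .\]
Thus $\partial$ kills $\sLm(\varphi)$, $\sLm(\bar\varphi)$ and $t^2$. In \eqref{eq:Delta}, each $\sL_I$ that occurs is a product of $e$ elements of derivative $1$, and the other factors are killed by $\partial$. Hence
\[\partial^e\Delta(\bw_\sF)=e!\,\Reg_p(W,\bw_\sF)\ne0 .\]
We conclude by Lemma~\ref{lem:linear} and Proposition~\ref{prop:PR}.
\end{proof}

\end{document}
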